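\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label={\normalfont(\Alph*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hausdim}{\dim_{\mathbf{H}}}
\newcommand{\fordim}{\dim_{\mathbf{F}}}
\newcommand{\minkdim}{\dim_{\mathbf{M}}}
\newcommand{\lowminkdim}{\dim_{\underline{\mathbf{M}}}}
\newcommand{\upminkdim}{\dim_{\overline{\mathbf{M}}}}
\DeclareMathOperator{\supp}{supp}

\title{Salem Sets of Optimal Dimension Avoiding Rough Patterns}
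\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\C$ be any family of $n$ point patterns in $\RR^d$ which has Hausdorff
dimension at most $s<nd$ as a subset of $\RR^{nd}$. We construct a compact Salem
set of dimension $\min(d,(nd-s)/(n-1))$ containing none of these patterns. This
exponent was known only for the Hausdorff dimension of the avoiding set, and only
under a Minkowski dimension hypothesis on $\C$. For Salem sets the best general
exponent was $(nd-s)/(n-1/2)$, and our result proves a conjecture of Denson. We
also show that $(nd-s)/(n-1)$ is optimal for all $n$, $d$, and $s \geq d$, and that
it remains optimal for countable unions of $C^1$ manifolds.
\end{abstract}

\section{Introduction}

This paper is concerned with the following question:
\begin{center}
{\it Knowing only the dimension of a family of patterns,\\
how large a set can we find that misses all of them?}
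\end{center}
Here are two instances.
\begin{itemize}
\item If $Y \subset \RR^d$ has small Hausdorff dimension, how large can the Fourier
dimension of $X$ be when $X+X$ misses $Y$?
\item Given countably many $C^1$ equations in $n$ variables, above which dimension
must a Borel set contain a solution to one of them?
\end{itemize}

Suppose that the patterns have $n$ points and form an $s$ dimensional subset of
$\RR^{nd}$, with $s \geq d$. The main theorem of Denson's thesis \cite{Thesis},
obtained with Pramanik and Zahl \cite{DPZ}, gives an avoiding set of Hausdorff
dimension $(nd-s)/(n-1)$, provided that $s$ is measured by lower Minkowski
dimension. That theorem leaves three matters open: whether Hausdorff dimension
suffices in the hypothesis, whether Fourier dimension can be had in the conclusion,
and whether the exponent is optimal. We show that the answer is yes in all three
cases, and that the first two improvements can be made simultaneously.

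Earlier constructions select a random set and then delete one point from each
pattern it contains. The deletions introduce a bias, which shows up in the Fourier
transform. We instead let two points of a pattern play a fair game, in which the
winner takes the mass of both. This destroys the pattern and introduces no bias, so
only a variance has to be estimated.

Sections \ref{sec:background} and \ref{sec:related} fix notation and review earlier
results. Section \ref{sec:main} contains the construction (Theorem \ref{main}), and
Section \ref{sec:sharp} the matching upper bounds (Theorem \ref{sharp}). We give
applications in Section \ref{sec:apps}, and remaining questions in Section
\ref{sec:future}.

\section{Background}\label{sec:background}

We use the language of \cite{Thesis}. Write $\C^n(X)$ for the set of $n$-tuples of
distinct points of $X$. An \emph{$n$ point configuration} is a set
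$\C \subset \C^n(\RR^d)$, and $X$ \emph{avoids} $\C$ if
$\C^n(X) \cap \C = \emptyset$. Cubes are parallel to the axes, and $l(Q)$ is the
sidelength of $Q$.

The \emph{Fourier dimension} $\fordim(X)$ of a compact set $X \subset \RR^d$ is the
supremum of those $\beta \in [0,d]$ for which $X$ supports a probability measure
with $|\widehat{\mu}(\xi)| \lesssim |\xi|^{-\beta/2}$. It is related to the
Hausdorff and Minkowski dimensions by
\begin{equation}\label{chain}
\fordim(X) \leq \hausdim(X) \leq \lowminkdim(X) \leq \upminkdim(X),
\end{equation}
and $X$ is a \emph{Salem set} if the first inequality is an equality. We need three
further standard facts, all found in \cite[Chapters 7 and 8]{Mattila}.
\begin{itemize}
\item \emph{Frostman's lemma.} If $X$ is Borel and $\hausdim(X)>t>0$, then a compact
subset of $X$ supports a non-zero measure with $\mu(Q) \leq l(Q)^t$ for all cubes $Q$.
\item \emph{Products.} For any set $Y$, $\hausdim(Y \times \RR^d) \leq \hausdim(Y)+d$.
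\item \emph{Slices.} If $Z \subset \RR^d \times \RR^{d'}$ is any set with
$\hausdim(Z) \leq s$, where $s \geq d$, then
$\hausdim\{y : (x,y) \in Z\} \leq s-d$ for almost every $x \in \RR^d$.
\end{itemize}

\section{Related Work}\label{sec:related}

\subsection{Fraser/Pramanik and Denson/Pramanik/Zahl: Hausdorff Dimension}

Fraser and Pramanik \cite{FP} found sets of Hausdorff dimension $m/(n-1)$ avoiding
the zeros of countably many $C^2$ maps $\RR^{nd} \to \RR^m$ of full rank. When
$d=m=1$ their result also covers $C^1$ maps with a non-vanishing partial
derivative. Denson, Pramanik, and Zahl (\cite{DPZ}, \cite[Chapter 4]{Thesis})
removed all smoothness. They obtained Hausdorff dimension $(nd-s)/(n-1)$ whenever
$\C$ is a countable union of bounded sets of lower Minkowski dimension at most $s$,
with $s \geq d$.

\subsection{K\"orner and Denson: Fourier Dimension}

Under the same hypothesis, Fourier dimension $(n-s)/n$ is obtained for $d=1$ in
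\cite[Section 6.2]{Thesis}. The closest result to ours is in Denson's later paper
\cite{Salem}. It constructs compact Salem sets of dimension
$\min(d,(nd-s)/(n-1/2))$, and puts forward the denominator $n-1$ as the natural
conjecture. For smooth non-degenerate equations $x_n=f(x_1,\dots,x_{n-1})$ with
$n \geq 3$ it reaches $d/(n-3/4)$. It attains the conjectured exponent for patterns
with a partial translation symmetry, extending a theorem of K\"orner \cite{Korner}
on integer linear equations. The sets in \cite{Salem} are moreover generic in the
sense of Baire category, which is a question we do not consider.

\subsection{Shmerkin/Suomala: Random Fractals}

Shmerkin and Suomala \cite{SS} determined when fractal percolation contains various
geometric patterns. For several classes, such as distances and angles, they show
that a Borel subset of full natural measure can avoid countably many patterns up to
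a threshold of the same shape as ours. These subsets are not asserted to be closed.
Section \ref{sec:sharp} borrows their use of martingales with spatial independence.

\section{Salem Sets Avoiding Rough Sets}\label{sec:main}

\begin{theorem}\label{main}
Let $n \geq 2$ and $0 \leq s<nd$, and let $\C \subset \C^n(\RR^d)$ be any set with
$\hausdim(\C) \leq s$. Then there is a compact set $X \subset [0,1]^d$ avoiding $\C$
with
\[ \fordim(X)=\hausdim(X)=\minkdim(X)=\min\left(d,\frac{nd-s}{n-1}\right). \]
\end{theorem}

This is a special case of the next statement, in which the number of points may vary.

\begin{theorem}\label{general}
Fix $0<t \leq d$ and put $s_n=nd-(n-1)t$. For each $n \geq 2$, let
$\C_n \subset \C^n(\RR^d)$ satisfy $\hausdim(\C_n) \leq s_n$. Then there is a compact
set $X \subset [0,1]^d$ avoiding every $\C_n$, with
$\fordim(X)=\hausdim(X)=\minkdim(X)=t$. Moreover, $X$ can be chosen to support a
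probability measure $\mu$ such that
\begin{enumerate}
\item $|\widehat{\mu}(\xi)| \lesssim_\beta |\xi|^{-\beta/2}$ for all $0<\beta<t$, if
each $\C_n$ is covered by countably many compact sets of Hausdorff dimension at
most $s_n$;
\item $|\widehat{\mu}(\xi)| \lesssim |\xi|^{-t/2}(\log|\xi|)^3$ for $|\xi| \geq 2$, if
each $\C_n$ has $\sigma$-finite $s_n$ dimensional Hausdorff measure.
\end{enumerate}
\end{theorem}

\begin{remarks}\
\begin{enumerate}
\item[1.] A bounded set and its closure have the same lower Minkowski dimension. So
the configurations of \cite{Thesis,Salem,DPZ} fall under case (A), which proves the
conjecture of \cite{Salem}.
\item[2.] Our hypothesis is strictly weaker than the one in those papers. A dense
$G_\delta$ subset of $\RR^{nd}$ can have any Hausdorff dimension, but by Baire's
theorem it is never a countable union of sets of lower Minkowski dimension less
than $nd$.
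\item[3.] The measures we construct spread their mass unevenly. Theorem \ref{ball}
shows that this is unavoidable.
\end{enumerate}
\end{remarks}

\subsection{Merging at a Single Scale}

For a finite set $V$, a function $w: V \to [0,\infty)$, and a subset $e \subset V$,
write $|w|=\sum_{v \in V} w(v)$ and $w^e=\prod_{v \in e} w(v)$.

The basic move in the next proof is a randomized form of the weight shifting used
by Motzkin and Straus \cite{MS} to prove Tur\'an's theorem. The same move underlies
pivotal sampling and dependent rounding \cite{DT,Srinivasan}, where Property (B) is
well known. The exponential supermartingale is that of Bercu and Touati \cite{BT}.

\begin{lemma}\label{discrete}
Let $w: V \to [0,\infty)$ and $0<\tau \leq |w|$. Let $\E$ be a family of subsets of
$V$, each with at least two elements. Then there is a random function
$W: V \to [0,\infty)$, with finitely many possible outcomes, satisfying the
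following three properties:
\begin{enumerate}
\item \emph{Avoidance}: $|W|=|w|$, $\supp W \subset \supp w$, $W \geq \tau$ on
$\supp W$, and $\supp W$ contains no member of $\E$.
\item \emph{Negative Correlation}: $\EE(W^e) \leq w^e$ for every $e \subset V$.
\item \emph{Cancellation}: For any $A \subset V$, and any functions
$z_1,\dots,z_N: A \to \mathbf{C}$ bounded by one in modulus,
\[ \EE \max_{i \leq N} \Big| \sum_{v \in A} (W(v)-w(v))z_i(v) \Big|
\lesssim \sqrt{\log(4N)}\,
\Big( \tau|w| + \sum_{\substack{e \in \E\\ e \cap A \neq \emptyset}}
\tau^{2-\#e}\,w^e \Big)^{1/2}, \]
with an absolute implicit constant.
\end{enumerate}
\end{lemma}

\begin{proof}
We modify a weight function $u$, initially equal to $w$. To \emph{merge} two points
$p \neq q$ with current weights $a,b>0$ is to replace $(a,b)$ by $(a+b,0)$ with
probability $a/(a+b)$, and by $(0,a+b)$ otherwise. Then $u(p)$ changes by some
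amount $\eta$ and $u(q)$ by $-\eta$, where, conditionally on the past,
\begin{equation}\label{moments}
\EE(\eta)=0 \quad\text{and}\quad \EE(\eta^2)=ab.
\end{equation}
We proceed in two phases, making all choices of points by some fixed rule.
\begin{itemize}
\item While some positive weight is less than $\tau$, merge the two lightest points
of $\supp u$. Two such points exist, since $|u|=|w| \geq \tau$.
\item Afterwards, while $\supp u$ contains some $e \in \E$, merge two points of $e$.
\end{itemize}
Each merge shrinks the support, so the process stops after fewer than $\#V$ steps.
The final function $W$ satisfies Property (A). A merge of $p$ and $q$ does not
change $u^e$ if $e$ contains neither point. It preserves the conditional mean of
$u^e$ if $e$ contains exactly one of them, and makes $u^e$ zero if $e$ contains
both. So $u^e$ is a supermartingale, which gives Property (B).

Now fix $A$. Call a merge \emph{relevant} if at least one of its two points lies in
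$A$, and let $\sum'$ denote a sum over relevant merges. Set
\[ P(u)=\sum_{e \in \E,\ e \cap A \neq \emptyset} \tau^{2-\#e}u^e. \]
We claim that
\begin{equation}\label{variance}
\EE\Big(\sum\nolimits' ab\Big) \leq 2\tau|w|+P(w).
\end{equation}
Every merge increases $\sum_v u(v)^2$ by exactly $2ab$. In the first phase, all
merges except perhaps the last involve two weights below $\tau$. After those merges
each weight is either unchanged or below $2\tau$, so together they increase
$\sum_v u(v)^2$ by at most $2\tau|w|$. The last merge has $ab \leq \tau|w|$. Hence
the first phase contributes at most $2\tau|w|$ to \eqref{variance}.

In the second phase all positive weights are at least $\tau$. A relevant merge takes
place inside some $e \in \E$ which meets $A$ and lies in $\supp u$. The term
$\tau^{2-\#e}u^e$ of $P(u)$ is at least $ab$ before the merge, and is zero after it.
All terms of $P(u)$ are supermartingales, so this merge decreases $P(u)$ by at least
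$ab$ in conditional mean, and no merge increases it in conditional mean. Since
$P \geq 0$, the second phase contributes at most $P(w)$. This proves
\eqref{variance}.

Put $\Gamma=\sum'(\eta^2+ab)$, so that $\EE(\Gamma) \leq 4\tau|w|+2P(w)$ by
\eqref{moments} and \eqref{variance}. Let $z: A \to [-1,1]$, extended by zero to
$V$, and let $S(z)=\sum_v (W(v)-w(v))z(v)$. Then $S(z)=\sum' \Delta$, where
$\Delta=\eta(z(p)-z(q))$ has conditional mean zero and $|\Delta| \leq 2|\eta|$. We
use the inequality
\[ \exp(x-x^2/2) \leq 1+x+x^2/2 \qquad (x \in \RR), \]
which holds because the derivative of $\log(1+x+x^2/2)-x+x^2/2$ has the sign of $x$.
For $\theta>0$ it shows that, conditionally on the past,
\[ \EE \exp(\theta\Delta-2\theta^2\eta^2) \leq 1+\theta^2\,\EE(\Delta^2)/2
\leq \exp(2\theta^2ab). \]
Iterating, we find $\EE\exp(\theta S(z)-2\theta^2\Gamma) \leq 1$. Let $z$ range over
the $4N$ functions $\pm\operatorname{Re}z_i$ and $\pm\operatorname{Im}z_i$. Since
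$\Gamma$ does not depend on $z$, Jensen's inequality gives
\[ \theta\,\EE\big(\max_z S(z)\big)-2\theta^2\,\EE(\Gamma) \leq \log(4N). \]
Optimizing in $\theta$ yields Property (C).
\end{proof}

To see where the exponent comes from, let $w$ be the uniform probability on the
cubes of sidelength $l$ in $[0,1]^d$, and let $\E$ consist of $l^{-s}$ sets of size
$n$. The two terms in Property (C) are then $\tau$ and $\tau^{2-n}l^{nd-s}$. They
agree when $\tau=l^{(nd-s)/(n-1)}$.

\subsection{Discretizing the Configuration}

We now begin the proof of Theorem \ref{general}. A bound on Hausdorff dimension only
provides covers with an exponent slightly larger than $s_n$. To reach dimension
exactly $t$, we build $X$ inside a sequence of cubes converging to a point $x_0$, and
use better covers closer to that point.

\paragraph{The limit point.}
Given $x_0$, let $\C_{n,a}$ be the set of $(n-1)$-tuples which become elements of
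$\C_n$ when $x_0$ is inserted in position $a$. As $s_n \geq d$, we can fix
$x_0 \in (0,1/2)^d$ such that $\hausdim(\C_{n,a}) \leq s_n-d$ for all $n$ and $a$.
Let $\C_n'$ be the union of $\C_n$ and the sets $\C_{n+1,a}$. When $n=2$, include
also all pairs of distinct points whose first entry lies in
$\C_{2,1} \cup \C_{2,2}$. Since $s_{n+1}-d \leq s_n$, and by the product inequality,
$\hausdim(\C_n') \leq s_n$. If a set $X'$ with at least two points avoids every
$\C_n'$, then $X' \cup \{x_0\}$ avoids every $\C_n$.

For $m \geq 3$ define
\[ R_m=x_0+(3 \cdot 2^{-m},0,\dots,0)+[0,2^{-m}]^d. \]
These are disjoint subcubes of $[0,1]^d$ converging to $x_0$.

\paragraph{The trees.}
The Fourier transform of the indicator function of a cube decays too slowly when
$t>2$, so we use the subdivision rule for B-splines. Let $\lambda$ be the law of the
average of $d$ independent uniform points of $[0,1]^d$. Its density is at most
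$d^d$, and
\begin{equation}\label{spline}
|\widehat{\lambda}(\xi)|=\prod_{i=1}^d
\left|\frac{\sin(\pi\xi_i/d)}{\pi\xi_i/d}\right|^d \lesssim (1+|\xi|)^{-d}.
\end{equation}
For $Q=x+[0,l]^d$, let $\lambda_Q$ be the image of $\lambda$ under $y \mapsto x+ly$.
The \emph{children} of $Q$ are the $D=2^{d^2}$ cubes
\[ Q_\omega=x+\frac{l}{2d}(\omega_1+\dots+\omega_d)+[0,l/2]^d \subset Q,
\qquad \omega_1,\dots,\omega_d \in \{0,1\}^d, \]
counted with multiplicity. Splitting off the first binary digits of the uniform
points shows that
\begin{equation}\label{refine}
\lambda_Q=D^{-1}\sum_\omega \lambda_{Q_\omega}.
\end{equation}
Taking children repeatedly produces a $D$-ary tree rooted at $R_m$. For $k \geq m$,
let $V_k^m$ be its set of nodes at depth $k-m$, which we say have \emph{generation}
$k$. A node $v \in V_k^m$ carries a cube $Q_v=x_v+[0,2^{-k}]^d$ with
$x_v \in x_0+(d2^k)^{-1}\ZZ^d$, and a measure $\lambda_v=\lambda_{Q_v}$. Distinct
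nodes may carry overlapping or equal cubes. If we set $\rho(v)=D^{m-k}$, then
\eqref{refine} gives
\begin{equation}\label{reference}
\sum_{v \in V_k^m}\rho(v)\lambda_v=\lambda_{R_m}.
\end{equation}
Let $V_k$ be the disjoint union of the sets $V_k^m$ with $3 \leq m \leq k$.

\paragraph{The covers.}
Consider all tuples, in any of the sets $\C_n'$, whose entries lie in
$\bigcup_m R_m$. We write this collection as a countable union of \emph{pieces}
$Z_1,Z_2,\dots$, such that each $Z_i$ lies in a single product
$R_{m_1} \times \dots \times R_{m_n}$, with $n=n_i$, and has positive distance from
the diagonals $\{x_a=x_b\}$. Choose an integer $j_i \geq \max(i,m_1,\dots,m_n)$ with
\begin{equation}\label{separated}
|x_a-x_b|_\infty \geq 3 \cdot 2^{-j_i}
\quad\text{for all $x \in Z_i$ and $a \neq b$},
\end{equation}
and put $L_i=(j_iD^{j_i})^{n_i}(3d2^{j_i})^{dn_i}$. The Hausdorff measure of $Z_i$ in
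dimension $s_{n_i}+1/j_i$ is zero. So there are finite families $\B_{i,k}$, for
$k>j_i$, of open cubes of sidelength $2^{-k}$ meeting $Z_i$, which together cover
$Z_i$ and satisfy
\begin{equation}\label{cover}
L_i\,2^{-ks_{n_i}}\,\#\B_{i,k} \leq 2^{-i}\,2^{k/j_i}.
\end{equation}
Set $\B_{i,k}=\emptyset$ for $k \leq j_i$. It follows from \eqref{cover} that
\begin{equation}\label{gdef}
g_m(k):=\sum_{i\,:\,j_i \geq m}L_i\,2^{-ks_{n_i}}\,\#\B_{i,k} \leq 2^{k/m}.
\end{equation}

Let $\E_{i,k}$ be the set of tuples
$(v_1,\dots,v_n) \in V_k^{m_1} \times \dots \times V_k^{m_n}$ for which
$Q_{v_1} \times \dots \times Q_{v_n}$ meets a cube of $\B_{i,k}$. The nodes of such a
tuple have distinct ancestors in generation $j_i$. Indeed, if $v_a$ and $v_b$ had
the same one, then some $x \in Z_i$ would satisfy
$|x_a-x_b|_\infty \leq 2^{-j_i}+2 \cdot 2^{-k}$, contrary to \eqref{separated}. In
particular, each tuple determines an $n_i$ element subset of $V_k$. Let $\E_k$ be the
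family of all subsets obtained in this way, as $i$ varies.

\paragraph{The weights.}
For $k \geq 3$ we define random functions $w_k$ and $W_k$ on $V_k$ recursively. Let
$w_k$ equal one at the new root $R_k$. At any other node $v$, with parent $v^*$, let
$w_k(v)=W_{k-1}(v^*)/D$. Then, conditionally on all previous steps, obtain $W_k$ by
applying Lemma \ref{discrete} with
\[ w=w_k, \qquad \E=\E_k, \qquad \tau=\tau_k:=2^{-kt}. \]
This is permitted, since $|w_k|=|W_k|=k-2 \geq 1$.

\begin{lemma}\label{cost}
For all $k \geq m \geq 3$,
\[ \EE\sum_{e \in \E_k,\ e \cap V_k^m \neq \emptyset}\tau_k^{2-\#e}\,w_k^e
\leq g_m(k)\,2^{-kt}. \]
\end{lemma}

\begin{proof}
Only pieces with $m \leq j_i<k$ contribute. Fix one, and write $n=n_i$ and $j=j_i$.
Let $e \in \E_{i,k}$, and let $e^*$ be the set of parents of its nodes. These parents
are distinct, so Property (B) of Lemma \ref{discrete} gives
\[ \EE(w_k^e)=D^{-n}\,\EE(W_{k-1}^{e^*}) \leq D^{-n}\,\EE(w_{k-1}^{e^*}). \]
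We can repeat this down to generation $j$, where every weight is at most $j$. Thus
\[ \EE(w_k^e) \leq D^{-n(k-j)}j^n \leq (jD^j)^n\rho^e. \]
If $Q_{v_1} \times \dots \times Q_{v_n}$ meets $K \in \B_{i,k}$, then it lies in the
concentric cube $3K$. The measure $\lambda_{R_{m_a}}$ has density at most $(d2^j)^d$,
so \eqref{reference} implies
\[ \sum_{e \in \E_{i,k}}\rho^e
\leq \sum_{K \in \B_{i,k}}(\lambda_{R_{m_1}} \times \dots \times \lambda_{R_{m_n}})(3K)
\leq (3d2^j)^{dn}\,2^{-kdn}\,\#\B_{i,k}. \]
Finally, $\tau_k^{2-n}2^{-kdn}=2^{-ks_n}2^{-kt}$. So the piece contributes at most
$L_i2^{-ks_n}\#\B_{i,k} \cdot 2^{-kt}$, and we sum over $i$.
\end{proof}

Define
\[ X^m=\bigcap_{k \geq m}\ \bigcup\{Q_v: v \in V_k^m,\ W_k(v)>0\}
\quad\text{and}\quad X=\{x_0\} \cup \bigcup_{m \geq 3}X^m. \]
The intersection is nested, because $\supp W_k \subset \supp w_k$. Each $X^m$ is a
compact subset of $R_m$, so $X$ is compact.

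\begin{lemma}\label{avoids}
For every outcome, $\bigcup_m X^m$ avoids each $\C_n'$, and $\upminkdim(X) \leq t$.
\end{lemma}

\begin{proof}
Suppose all entries of $x \in \C_n'$ lie in $\bigcup_m X^m$. Then $x$ belongs to a
piece $Z_i$, and hence to a cube of some $\B_{i,k}$. Since the roots are disjoint,
$x_a \in X^{m_a}$, so $x_a \in Q_{v_a}$ for some $v_a \in V_k^{m_a}$ with
$W_k(v_a)>0$. Then $\supp W_k$ contains $\{v_1,\dots,v_n\} \in \E_k$, contrary to
Property (A) of Lemma \ref{discrete}.

The same property gives $\#\supp W_k \leq k2^{kt}$. The point $x_0$ and the cubes
$R_m$ with $m>k$ lie in one cube of sidelength $2^{1-k}$. So $X$ is covered by
$k2^{kt}+2^d$ cubes of sidelength $2^{-k}$.
\end{proof}

\subsection{Fourier Decay}

As in \cite{Shmerkin} and \cite[Section 6.2]{Thesis}, we estimate the change in the
Fourier transform from one scale to the next. Let
$\mu_k^m=\sum_{v \in V_k^m}W_k(v)\lambda_v$ for $k \geq m$, and let
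$\mu_{m-1}^m=\lambda_{R_m}$. By \eqref{refine}, we have
$\mu_{k-1}^m=\sum_{v \in V_k^m}w_k(v)\lambda_v$. Therefore
\begin{equation}\label{increment}
\widehat{\mu_k^m}(\xi)-\widehat{\mu_{k-1}^m}(\xi)
=\widehat{\lambda}(2^{-k}\xi)\,S_k^m(\xi),
\end{equation}
where
\[ S_k^m(\xi)=\sum_{v \in V_k^m}(W_k(v)-w_k(v))\exp(-2\pi i\,\xi \cdot x_v). \]

\begin{lemma}\label{fourier}
For all $k \geq m \geq 3$, we have
$\EE\|S_k^m\|_{L^\infty(\RR^d)} \lesssim_d \sqrt{k(k+g_m(k))}\;2^{-kt/2}$.
\end{lemma}

\begin{proof}
The function $|S_k^m|$ is periodic with respect to $d2^k\ZZ^d$, and has Lipschitz
constant $O_d(k)$. So its supremum is within $O_d(k2^{-kd})$ of its maximum over a
fixed grid of mesh $2^{-kd}$ in $[0,d2^k]^d$. This grid has $2^{O_d(k)}$ points. We
bound the maximum over the grid by Property (C) of Lemma \ref{discrete}, with
$A=V_k^m$, conditionally on the previous steps. We then take expectations, and apply
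the Cauchy--Schwarz inequality and Lemma \ref{cost}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $m>2/t$ and $\beta=t-2/m$. Lemma \ref{fourier} and \eqref{gdef} give
\begin{equation}\label{Sbound}
\EE\|S_k^m\|_\infty \lesssim_d k\,2^{-k(t-1/m)/2}.
\end{equation}
Hence, almost surely,
\begin{equation}\label{summable}
\sum_{k \geq m}2^{k\beta/2}\|S_k^m\|_\infty<\infty.
\end{equation}
By \eqref{increment}, the Fourier transforms of the measures $\mu_k^m$ then converge
uniformly. So these measures converge weakly to a finite non-negative measure
$\mu^m$, which is supported on $X^m$. By \eqref{spline}, we have
$|\widehat{\lambda}(2^{-k}\xi)| \lesssim 2^{k\beta/2}|\xi|^{-\beta/2}$. Summing
\eqref{increment} over $k$ therefore shows
$|\widehat{\mu^m}(\xi)| \lesssim |\xi|^{-\beta/2}$, with a finite random constant.

We must check that $\mu^m \neq 0$. Taking $\xi=0$ in \eqref{increment}, and using
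\eqref{Sbound}, we find
\[ \mathbf{P}(\mu^m=0) \leq \EE|\mu^m(\RR^d)-1| \lesssim_d \sum_{k \geq m}k\,2^{-kt/4}. \]
The right side is summable in $m$. So almost surely $\mu^m \neq 0$ for all large $m$,
and then $\fordim(X) \geq t-2/m$ for all large $m$. Fix such an outcome. By Lemma
\ref{avoids} and \eqref{chain}, all the dimensions of $X$ equal $t$. By Lemma
\ref{avoids} and the definition of $\C_n'$, the set $X$ avoids every $\C_n$.

In cases (A) and (B), the final set will be a single $X^m$ with $\mu^m \neq 0$, and
$\mu$ will be the normalization of $\mu^m$. The point $x_0$ is then not part of the
set, so we run the construction with $\C_n$ in place of $\C_n'$.

In case (A), we may enlarge $\C_n$ and take the pieces $Z_i$ to be compact. Then each
cover can be taken finite, so for fixed $i$ the family $\B_{i,k}$ is empty for all
large $k$. Since $j_i \geq i$, \eqref{cover} gives
$g_m(k) \lesssim_\varepsilon 2^{\varepsilon k}$ for every $\varepsilon>0$. By Lemma
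\ref{fourier}, almost surely \eqref{summable} holds for all $\beta<t$, as required.

In case (B), we may take each $Z_i$ to have finite $s_{n_i}$ dimensional measure.
Then $Z_i$ has covers by arbitrarily small cubes for which
$\sum_k 2^{-ks_{n_i}}\#\B_{i,k}$ is at most a constant depending only on $Z_i$. With
small enough cubes, \eqref{cover} holds, and its left side is also at most $2^{-i}k$.
So $g_m(k) \leq k$, and Lemma \ref{fourier} shows that almost surely
$\sum_k k^{-3}2^{kt/2}\|S_k^m\|_\infty<\infty$. Treating the cases $2^k \leq |\xi|$
and $2^k>|\xi|$ separately, we see from \eqref{spline} that
\[ k^3\,2^{-kt/2}\,|\widehat{\lambda}(2^{-k}\xi)|
\lesssim |\xi|^{-t/2}(\log|\xi|)^3 \qquad (|\xi| \geq 2), \]
uniformly in $k$. Summing \eqref{increment} completes the proof.
\end{proof}

\section{Configurations That Cannot Be Avoided}\label{sec:sharp}

The exponent in Theorem \ref{main} is optimal. This remains so if we strengthen the
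hypothesis to upper Minkowski dimension, and ask only for a Borel set of large
Hausdorff dimension.

\begin{theorem}\label{sharp}
Let $n \geq 2$ and $d \geq 1$.
\begin{enumerate}
\item Let $d \leq s<nd$. There is a configuration $\C \subset \C^n(\RR^d)$, covered
by countably many compact sets of upper Minkowski dimension at most $s$, such that
every Borel set $X \subset \RR^d$ avoiding $\C$ has $\hausdim(X) \leq (nd-s)/(n-1)$.
\item Let $1 \leq m \leq (n-1)d$ and $p \geq 1$ be integers. There is a countable
family of $C^p$ maps $\RR^{nd} \to \RR^m$, each of full rank everywhere, with the
following property. If $X \subset \RR^d$ is Borel and none of the maps has a zero in
$\C^n(X)$, then $\hausdim(X) \leq pm/(n-1)$.
\end{enumerate}
\end{theorem}

Taking $p=1$ shows that $m/(n-1)$ is the exact exponent for countable unions of $C^1$
manifolds of codimension $m$.

\subsection{Intersection at a Single Scale}

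In this section dyadic cubes are half open, and those of generation $k$ have
sidelength $2^{-k}$. Let $\mathcal{P}_t$ be the set of products
$\nu=\mu_1 \times \dots \times \mu_n$, where each $\mu_a$ is a measure on $[0,1)^d$
with $\mu_a(Q) \leq l(Q)^t$ for all dyadic cubes $Q$.

\begin{lemma}\label{uniform}
Fix $t>0$, $\kappa<(n-1)t$, and $C \geq 1$. The following holds for all sufficiently
large $k$. Let $G:[0,1)^{nd} \to [0,2^{\kappa k}]$ be a random function such that
\begin{enumerate}
\item $G$ is constant on dyadic cubes of some fixed generation $\ell \in [k,Ck]$;
\item the dyadic cubes of generation $k$ can be divided into at most $C$ classes, so
that the restrictions of $G$ to the cubes of any one class are independent.
\end{enumerate}
Then, with probability at least $3/4$,
\begin{equation}\label{step}
\int G\,d\nu \geq (1-k^{-2})\int \EE(G)\,d\nu-k^{-2}
\quad\text{for all $\nu \in \mathcal{P}_t$}.
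\end{equation}
\end{lemma}

\begin{proof}
Only the masses which $\mu_a$ gives to the cubes of generation $\ell$ matter. Let
$\tau=1/\lfloor 2^{kt} \rfloor$. Call a vector of such masses \emph{elementary} if its
entries lie in $\{0,\tau\}$, its total mass is at most one, and each cube of
generation $k$ has mass at most $\tau$. There are at most $(2^{\ell d}+1)^{2^{kt}}$
elementary vectors.

The vector of each $\mu_a$ is an average of elementary vectors. To see this, lay its
masses end to end as half open subintervals of $[0,1)$, keeping together those which
belong to the same cube of generation $k$. Choose $U$ uniformly in $[0,1)$, and give
mass $\tau$ to each interval containing a point of $\tau(\ZZ+U)$. The result is
elementary, and its mean is the original vector. Both sides of \eqref{step} are
affine in each $\mu_a$, so it suffices to treat products $\nu$ of elementary vectors.

Fix such a product. For each cube $K$ of generation $k$, let $Y_K=\int_K G\,d\nu$.
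Then $0 \leq Y_K \leq B:=2^{\kappa k}\tau^n$. Put $\varepsilon=k^{-2}$ and
$\theta=\varepsilon/B$. Since $\exp(-y) \leq 1-y+y^2$ for $y \geq 0$,
\[ \EE\exp(-\theta Y_K) \leq \exp\big(-\theta(1-\varepsilon)\EE(Y_K)\big). \]
By independence and Markov's inequality, the sum of the $Y_K$ over one class is less
than $(1-\varepsilon)\sum\EE(Y_K)-\varepsilon/C$ with probability at most
$\exp(-\varepsilon^2/(CB))$. A union bound over classes and products shows that
\eqref{step} fails with probability at most
\[ C\exp\left(2ndCk\,2^{kt}-\frac{2^{k(nt-\kappa)}}{2^nCk^4}\right). \]
This tends to zero, because $nt-\kappa>t$.
\end{proof}

\subsection{Rough and Differentiable Examples}

\begin{proof}[Proof of Theorem \ref{sharp}]
Write $N=nd$. Let $\kappa_0=nd-s$ in case (A), and $\kappa_0=pm$ in case (B). Suppose
$X$ is Borel and $\hausdim(X)>\kappa_0/(n-1)$. After an integer translation,
$\hausdim(X \cap [0,1)^d)>t$ for some rational $t>\kappa_0/(n-1)$. Restricting a
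Frostman measure to $n$ disjoint closed balls, we obtain a non-zero
$\nu \in \mathcal{P}_t$ whose support is a compact subset of $\C^n(X)$.

There are only countably many translations and values of $t$. It therefore suffices
to fix $t$, and to find countably many compact sets, or zero sets, of the required
kind such that the support of each non-zero $\nu \in \mathcal{P}_t$ meets one of
them. Fix $\kappa \in (\kappa_0,(n-1)t)$. In both cases we construct, for each large
$J$, non-negative functions $F_J,F_{J+1},\dots$ with
\begin{equation}\label{recursion}
\int F_{k+1}\,d\nu \geq (1-k^{-2})\int F_k\,d\nu-3k^{-2}
\quad\text{for all $\nu \in \mathcal{P}_t$}.
\end{equation}
Since $\prod_{k \geq 2}(1-k^{-2})=1/2$, this implies
\begin{equation}\label{survive}
\inf_{k \geq J}\int F_k\,d\nu \geq \frac12\int F_J\,d\nu-\frac{3}{J-1}.
\end{equation}

\emph{Case (A).} Let $c_k=\lfloor k\kappa_0/N \rfloor$, so that
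$c_{k+1}-c_k \in \{0,1\}$. We define nested sets $K_k$, each a union of dyadic cubes
of generation $k$, and put $F_k=2^{N(c_k-c_J)}\mathbf{1}_{K_k}$. Start with
$K_J=[0,1)^N$. If $c_{k+1}=c_k$, let $K_{k+1}=K_k$. Otherwise, in each generation $k$
cube of $K_k$, keep one of its $2^N$ dyadic children, uniformly and independently.
Then $\EE(F_{k+1})=F_k$, and $F_{k+1} \leq 2^{(k+1)\kappa_0} \leq 2^{\kappa k}$ if $J$
is large. Lemma \ref{uniform}, with $\ell=k+1$, lets us fix an outcome satisfying
\eqref{recursion}.

The set $K_k$ consists of $2^{N(k-c_k+c_J)} \lesssim_J 2^{ks}$ cubes of generation
$k$. So the compact set $K^J=\bigcap_k\overline{K_k}$ has upper Minkowski dimension
at most $s$. Given a non-zero $\nu \in \mathcal{P}_t$, the right side of
\eqref{survive} is positive for large $J$, since $F_J=1$ on $[0,1)^N$. Then
$\supp\nu$ meets every $\overline{K_k}$, and hence meets $K^J$.

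\emph{Case (B).} Fix a real valued $\phi \in C_c^\infty((-1,1)^N)$ with
$\sum_{a \in \ZZ^N}\phi(x-a)^2=1$ for all $x$. Set
\[ h_k(x)=\sum_{a \in \{0,\dots,2^k\}^N}\phi(2^kx-a)\,\zeta_{k,a}, \]
where the $\zeta_{k,a}$ are independent standard Gaussian vectors in $\RR^m$. For each
$x \in [0,1]^N$, the vector $h_k(x)$ is a standard Gaussian. On a dyadic cube of
generation $k$, the function $h_k$ depends only on the vectors indexed by the
vertices of that cube. Sorting the cubes by the parity of their coordinates thus
gives $2^N$ classes as in Lemma \ref{uniform}.

Let $\sigma_k=k^{-3}2^{-pk}$, and let $\gamma_k$ be the density of the centered
Gaussian on $\RR^m$ with covariance $(\sum_{j \geq k}\sigma_j^2)I$. Let
$\Pi: \RR^N \to \RR^m$ be the projection to the first $m$ coordinates. For each large
$J$ and each $y \in \QQ^m$, define
\[ f_J=\Pi-y, \qquad f_{k+1}=f_k+\sigma_kh_k, \qquad F_k=\gamma_k \circ f_k. \]
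We fix the outcomes $h_J,h_{J+1},\dots$ in turn, so that \eqref{recursion} holds and
\begin{equation}\label{gauss}
\max_a|\zeta_{k,a}| \leq k.
\end{equation}
Condition \eqref{gauss} gives $\|\sigma_kh_k\|_{C^p} \lesssim k^{-2}$. For large $J$,
it therefore keeps $\|Df_k-\Pi\| \leq 1/2$ everywhere and at every step.

Suppose $f_k$ has been fixed. Variances of independent Gaussians add, so
$\EE(F_{k+1})=F_k$ on $[0,1]^N$. Also
$F_{k+1} \leq \sigma_{k+1}^{-m} \leq 2^{\kappa k}$. The event \eqref{gauss} has
probability at least $3/4$, and on it $F_k$ and $F_{k+1}$ have Lipschitz constants
$2^{O(k)}$. Hence there is an integer $C \geq 2^N$, depending only on $N$, $m$, and
$p$, such that on this event both functions vary by at most $k^{-2}$ on each dyadic
cube of generation $Ck$. Define $G$ on each such cube to be the value of $F_{k+1}$ at
its center. By Lemma \ref{uniform}, some outcome satisfies both \eqref{step} and
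\eqref{gauss}, and therefore \eqref{recursion}. How large $J$ must be in this
argument does not depend on $y$.

The maps $f_k$ converge uniformly, together with their derivatives of order at most
$p$, to a map $f^{J,y}$. It satisfies $\|Df^{J,y}-\Pi\| \leq 1/2$, so it has full
rank. These maps form our family. Let $\nu \in \mathcal{P}_t$ have total mass $M>0$.
For large $J$,
\[ \int_{[-1,2]^m}\int\gamma_J(\Pi x-y)\,d\nu(x)\,dy \geq M/2. \]
The inner integral is continuous in $y$, so $\int F_J\,d\nu \geq 3^{-m-1}M$ for some
$y \in \QQ^m$. If $J$ is large enough, \eqref{survive} then gives
$\inf_k\int F_k\,d\nu>0$. If $f^{J,y}$ had no zero on $\supp\nu$, then $|f_k|$ would be
bounded away from zero there, uniformly for large $k$, and $F_k$ would tend to zero
uniformly on $\supp\nu$. This is a contradiction.
\end{proof}

\subsection{Adding a Ball Condition}

The exponent $(nd-s)/(n-1/2)$ of \cite{Salem} turns out to be a real barrier in our
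setting, if the measure must also be a Frostman measure of the matching dimension.
We exploit the fact that a measure with Fourier decay has to charge thin
neighborhoods of lattices. Compare the examples of Ekstr\"om, Persson, and Schmeling
\cite{EPS}.

\begin{theorem}\label{ball}
Let $n \geq 2$, $0 \leq s<nd$, and $t_0=(nd-s)/(n-1/2)$. There is a configuration
$\C \subset \C^n(\RR^d)$ with $\hausdim(\C) \leq s$ and the following property. If a
probability measure $\mu$ on $[0,1]^d$ satisfies $\mu(Q) \lesssim l(Q)^t$ for all
cubes $Q$ and $|\widehat{\mu}(\xi)| \lesssim |\xi|^{-t/2}$, and if $\supp\mu$ avoids
$\C$, then $t \leq t_0$.
\end{theorem}

\begin{proof}
The first condition on $\mu$ forces $t \leq d$, so we may assume $t_0<d$. For
$k \geq 1$, let $q=\lceil 2^{k(1-t_0/(2d))} \rceil \leq 2^k$. Let $\mathcal{A}_k$ be
the family of open cubes of sidelength $2^{-k}$ centered at the points of
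$q^{-1}\ZZ^d \cap [0,1]^d$. Put $P=\#\mathcal{A}_k \sim 2^{k(d-t_0/2)}$ and
$M=\lceil 2^{kt_0/2} \rceil \leq P$. Choose
\[ T=\lceil 2nM(P/M)^n\log P \rceil \lesssim k\,2^{k(n(d-t_0)+t_0/2)}=k\,2^{ks} \]
elements of $\mathcal{A}_k^n$, uniformly and independently. They all miss a given
product of $n$ subfamilies of size $M$ with probability at most $P^{-2nM}$, and there
are at most $P^{nM}$ such products. So we can fix a choice which meets every such
product. Let $U_k \subset \RR^{nd}$ be the union of the corresponding open cubes, and
let $\C=\C^n(\RR^d) \cap \limsup U_k$. Then $\hausdim(\C) \leq s$.

Suppose $\mu$ satisfies both estimates with $t_0<t \leq d$, and write $X=\supp\mu$.
Let $O$ be an open set meeting $X$. Choose $\psi \in C_c^\infty(O)$ and
$\phi \in C_c^\infty((-1/2,1/2)^d)$, both with values in $[0,1]$, such that
$\int\psi\,d\mu>0$ and $\int\phi>0$. The measure $\psi\mu$ has the same Fourier decay
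as $\mu$. By Poisson summation,
\[ \int\sum_{a \in \ZZ^d}\phi\big(2^k(x-a/q)\big)\psi(x)\,d\mu(x)
=(q/2^k)^d\sum_{b \in \ZZ^d}\widehat{\phi}(qb/2^k)\,\widehat{\psi\mu}(-qb). \]
The term $b=0$ contributes an amount comparable to $2^{-kt_0/2}$. Since $t/2<d$ and
$q \leq 2^k$, the other terms contribute $O(2^{-kt/2})$ in total. Each cube of
$\mathcal{A}_k$ has $\mu$ measure $O(2^{-kt})$. So for large $k$ the number of these
cubes meeting $O \cap X$ is $\gtrsim 2^{k(t-t_0/2)}$, which exceeds $M$.

It follows that every non-empty relatively open subset of $X^n$ meets $U_k$ for all
large $k$. By Baire's theorem, $X^n \cap \limsup U_k$ is dense in $X^n$. It therefore
meets the non-empty relatively open set $\C^n(X)$, and $X$ does not avoid $\C$.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Sum Sets}

For sets $Y$ controlled by lower Minkowski dimension, versions of the next result
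appear in \cite{Thesis,Salem,DPZ}.

\begin{corollary}
Let $Y \subset \RR^d$ be any set with $\hausdim(Y)<d$. There is a compact Salem set
$X$ of dimension $d-\hausdim(Y)$ with $(X+X) \cap Y=\emptyset$.
\end{corollary}

\begin{proof}
The pairs $(x,y)$ with $x+y \in Y$ or $2x \in Y$ form two linear images of
$Y \times \RR^d$. Apply Theorem \ref{main} to those pairs with $x \neq y$, taking
$n=2$ and $s=d+\hausdim(Y)$. Since $X$ has more than one point, we also get
$2x \notin Y$ for every $x \in X$.
\end{proof}

\subsection{Nonlinear Equations and Isosceles Triangles}

For $n \geq 3$, the following raises the exponent $d/(n-3/4)$ of
\cite[Theorem 1.2]{Salem}, and needs neither smoothness nor non-degeneracy.

\begin{corollary}
Let $\{f_i\}$ be countably many locally Lipschitz maps from subsets of
$\RR^{(n-1)d}$ to $\RR^d$. There is a compact Salem set of dimension $t=d/(n-1)$
containing no distinct points with $x_n=f_i(x_1,\dots,x_{n-1})$ for any $i$. It
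supports a probability measure with
$|\widehat{\mu}(\xi)| \lesssim |\xi|^{-t/2}(\log|\xi|)^3$ for $|\xi| \geq 2$.
\end{corollary}

\begin{proof}
The union of the graphs has $\sigma$-finite $(n-1)d$ dimensional measure, so case (B)
of Theorem \ref{general} applies.
\end{proof}

Lastly, the set of dimension $1/2$ in \cite[Section 5.2]{Thesis} can be made Salem.

\begin{corollary}
Let $f:[0,1] \to \RR^r$ have Lipschitz constant $L<1$. There is a compact Salem set
$X \subset [0,1]$ of dimension $1/2$ such that no three points of
$\{(x,f(x)): x \in X\}$ form an isosceles triangle.
\end{corollary}

\begin{proof}
Write $p_a=(x_a,f(x_a))$. Then $|p_3-p_1|=|p_3-p_2|$ exactly when the Lipschitz
function $\Phi(x_1,x_2,x_3)=(p_3-(p_1+p_2)/2) \cdot (p_2-p_1)$ vanishes. We have
\[ |\Phi(x_1,x_2,x_3)-\Phi(x_1,x_2,x_3')| \geq (1-L^2)\,|x_1-x_2|\,|x_3-x_3'|. \]
So on each region $|x_1-x_2| \geq 1/j$, the zero set of $\Phi$ is a Lipschitz graph
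over a subset of the plane. Apply Theorem \ref{main} with $d=1$, $n=3$, and $s=2$.
\end{proof}

\section{Future Work}\label{sec:future}

Theorems \ref{main} and \ref{sharp} settle the avoidance problem when only the
dimension of the configuration is known. Two neighboring questions are not answered
here. First, for countable unions of $C^p$ manifolds of codimension $m$ with
$p \geq 2$, our results only place the optimal exponent between $m/(n-1)$ and
$pm/(n-1)$. Second, Theorem \ref{ball} shows that Fourier decay and ball conditions
compete with one another. It would be interesting to describe all pairs of exponents
that a single measure with configuration avoiding support can achieve.

\begin{thebibliography}{99}

\bibitem{BT} B. Bercu and A. Touati. Exponential inequalities for self-normalized
martingales with applications. \emph{Ann. Appl. Probab.} 18 (2008), 1848--1869.

\bibitem{Thesis} J. Denson. \emph{Cartesian Products Avoiding Patterns}. MSc thesis,
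University of British Columbia, 2019. arXiv:1912.00573.

\bibitem{Salem} J. Denson. Large Salem sets avoiding nonlinear configurations.
arXiv:2110.09592.

\bibitem{DPZ} J. Denson, M. Pramanik, and J. Zahl. Large sets avoiding rough
patterns. arXiv:1904.02337.

\bibitem{DT} J.-C. Deville and Y. Till\'e. Unequal probability sampling without
replacement through a splitting method. \emph{Biometrika} 85 (1998).

\bibitem{EPS} F. Ekstr\"om, T. Persson, and J. Schmeling. On the Fourier dimension
and a modification. \emph{J. Fractal Geom.} 2 (2015).

\bibitem{FP} R. Fraser and M. Pramanik. Large sets avoiding patterns.
\emph{Anal. PDE} 11 (2018). arXiv:1609.03105.

\bibitem{Korner} T. W. K\"orner. Fourier transforms of measures and algebraic
relations on their supports. \emph{Ann. Inst. Fourier} 59 (2009).

\bibitem{Mattila} P. Mattila. \emph{Geometry of Sets and Measures in Euclidean
Spaces}. Cambridge University Press, 1995.

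\bibitem{MS} T. S. Motzkin and E. G. Straus. Maxima for graphs and a new proof of a
theorem of Tur\'an. \emph{Canad. J. Math.} 17 (1965).

\bibitem{Shmerkin} P. Shmerkin. Salem sets with no arithmetic progressions.
\emph{Int. Math. Res. Not.} (2017).

\bibitem{SS} P. Shmerkin and V. Suomala. Patterns in random fractals.
arXiv:1703.09553.

\bibitem{Srinivasan} A. Srinivasan. Distributions on level-sets with applications to
approximation algorithms. \emph{Proc. 42nd IEEE FOCS} (2001).

\end{thebibliography}

\end{document}
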